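\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cw}{\mathsf{cw}}
\newcommand{\cwfin}{\mathsf{cw}_{\mathrm{fin}}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\defend}{\hfill$\Diamond$}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\probbox}[1]{\medskip\centerline{\framebox{\parbox{0.88\textwidth}{#1}}}\medskip}

\title{The Exact Compactness Gap of Cliquewidth\\ via Balanced Layouts and Dense Orders}
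\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the cliquewidth of a countable graph can exceed that of its finite
induced subgraphs. Courcelle's compactness theorem of 2004 gives an exponential upper bound.
We show that an exponential loss is unavoidable and find its exact value: for every
$k\geq 2$, the largest cliquewidth of a countable graph whose finite induced subgraphs have
cliquewidth at most $k$ is $(k-1)2^k$. The same number is the exact cost of balancing finite
expressions. With $(k-1)2^k$ labels, every $n$-vertex graph of cliquewidth at most $k$ has an
expression of height $O(\log n)$. With one label fewer, height $\Omega(\sqrt n)$ can be
necessary, and with fewer than half as many, height $\Omega(n)$. The same examples show that
the factor $2$ in the known compactness and balancing theorems for rankwidth is optimal for
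every $k$.
\end{abstract}

\section{Introduction}

Cliquewidth measures how many vertex labels are needed to assemble a graph by disjoint
unions, joins between label classes, and relabellings \cite{CO00}. It is useful largely
because the assembly expression is a tree, so that questions about the graph turn into
questions about a labelled tree \cite{CMR00}. Often, however, the tree must have a particular
shape, and obtaining that shape costs additional labels. This happens in several areas:

\begin{itemize}
\item \textbf{Decidability in Logic}: By Rabin's theorem \cite{Rabin69}, one can decide
whether a monadic second-order sentence has a model among the countable graphs of a given
cliquewidth (see \cite{Cou04,Blu06}). The argument uses infinite expressions in which every
vertex is created at finite distance from the root.
\item \textbf{Infinite Graph Theory}: One would like to read off the width of an infinite
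graph from its finite subgraphs. For treewidth, this is possible without any loss
\cite{Thomas88}. For cliquewidth, a vertex may move ever deeper in the optimal expressions of
growing subgraphs, so these expressions need not converge to an expression for the whole graph.
\item \textbf{Algorithms and Data Structures}: Labelling schemes and parallel algorithms
typically work along root-to-leaf paths, and therefore call for expressions of logarithmic
height \cite{CV03,CT10}.
\end{itemize}

More formally, let $\cw(G)$ be the cliquewidth of a countable graph $G$, and let $\cwfin(G)$
be the supremum of the cliquewidths of its finite induced subgraphs. We consider two problems.

\probbox{
\textbf{Problem:} \textsc{Compactness Gap}\\
Determine $\gap(k)=\sup\{\cw(G)\mid G\text{ countable},\ \cwfin(G)\leq k\}$.\\[1ex]
\textbf{Problem:} \textsc{Balancing}\\
Determine the least number $\bal(k)$ of labels with which all $n$-vertex graphs of
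cliquewidth at most $k$ have expressions of height $O(\log n)$.}

\begin{example}\label{ex:threshold}
Colour the rationals red and blue so that both colours are dense, and join $x<y$ exactly if
$y$ is red. Every finite induced subgraph can be assembled from left to right with two labels.
For the whole graph this plan fails, since infinitely many steps would follow the creation of
any vertex. We will see that the graph has cliquewidth exactly $4$.
\end{example}

Courcelle \cite{Cou04} showed that $\cw$ and $\cwfin$ can differ, and that $\gap(k)$ is at
most exponential in $k$. Courcelle and Vanicat \cite{CV03} showed that expressions can be
balanced, and $O(k2^k)$ labels are known to suffice \cite{CV03,CK07}. For related measures,
the losses are much smaller. Balancing increases treewidth from $k$ to at most $3k+2$
\cite{Bod88}. Rankwidth at most doubles, both under balancing \cite{CK07} and when passing to
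countable graphs \cite{Cou17}. Courcelle and Twigg \cite{CT10} avoid the exponential loss by
allowing several labels per vertex. These results leave open whether the exponential loss is
necessary for cliquewidth itself; we know of no earlier superlinear lower bound on $\gap$ or
$\bal$. We settle both problems by proving
\[
\gap(k)=\bal(k)=(k-1)\,2^k\qquad\text{for all }k\geq 2 .
\]
The article proceeds as follows:

\begin{itemize}
\item In Section~\ref{sec:layouts}, we replace expressions by \emph{layouts}, which retain the
nested vertex sets of an expression.
\item In Section~\ref{sec:upper}, we prove a weighted balancing theorem with $(k-1)2^k$
labels. The weights keep each vertex at bounded depth, so the theorem extends to countable
graphs by a limit argument.
\item Section~\ref{sec:lower} gives a countable graph attaining this bound, which determines
$\gap$ (Theorem~\ref{thm:gap}).
\item Section~\ref{sec:finite} determines $\bal$, and shows how the height grows when fewer
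labels are available (Theorem~\ref{thm:height}).
\item In Section~\ref{sec:other}, we obtain the exact gaps for rankwidth and modulewidth.
\end{itemize}

Our upper bound follows the established method of cutting a decomposition into contexts
\cite{CV03,CK07}. What yields the exact constant is a separate treatment of those parts of an
expression in which all $k$ labels are permanently occupied. That dense orders obstruct
compactness is Courcelle's insight \cite{Cou04,Cou17}. Our contribution there is a family of
graphs, with an argument that applies to all of their expressions. The proofs of the more
technical statements are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

\runin{Graphs.}
Graphs are simple, undirected, nonempty, and finite or countably infinite. The vertex set of
the graph under consideration is denoted $V$. Two disjoint vertex sets are \emph{complete} to
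each other if all edges between them are present. We write $[n]$ for $\{1,\dots,n\}$ and
$\log$ for the binary logarithm.

\runin{Expressions and cliquewidth.}
An \emph{$N$-expression} is a finite or infinite term built from the constants $1,\dots,N$ and
$\emptyset$, the binary symbol $\oplus$, and the unary symbols $\eta_{i,j}$ and $\rho_{i\to j}$
for distinct $i,j\in[N]$. It defines a graph as follows \cite{CO00,Cou04}. The vertices are
the occurrences of the constants $1,\dots,N$, and the constant is the initial label of the
vertex. Along the finite path from a vertex to the root, each $\rho_{i\to j}$ changes its
label to $j$ if the current label is $i$. Two vertices are adjacent if some occurrence of an
$\eta_{i,j}$ lies above both and they carry the labels $i$ and $j$ there. The
\emph{cliquewidth} $\cw(G)$ is the least $N$ such that some $N$-expression defines $G$ up to
isomorphism. The \emph{height} of an expression is the supremum, over its vertices, of the
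number of occurrences of $\oplus$ above the vertex.

\runin{Twins.}
For $X\subseteq V$, two vertices of $X$ are \emph{$X$-twins} if they have the same neighbours
in $V\setminus X$. The classes of this equivalence are the \emph{$X$-classes}, and $t(X)$ is
their number.

\begin{observation}\label{obs:twins}
For all $X,Y\subseteq V$, we have $t(X\cup Y)\leq t(X)+t(Y)$. If $X\subseteq Y$, then
$t(Y\setminus X)\leq t(Y)\cdot 2^{t(X)}$.
\end{observation}
\begin{proof}
Both $X$-twins and $Y$-twins are $(X\cup Y)$-twins. For the second claim, let
$y\in Y\setminus X$. Its neighbours outside $Y$ are determined by its $Y$-class, and its
neighbours in $X$ form a union of $X$-classes.
\end{proof}

\runin{Results used.}
Our main proofs need two published results. First, the finite graphs of cliquewidth at most
$2$ are the \emph{cographs}, that is, the graphs built from single vertices by disjoint union
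and complete join \cite{CO00}. The second result is the following.

\begin{lemma}[Gilbert and Moore \cite{GM59}]\label{lem:GM}
For positive reals $w_1,\dots,w_r$ with sum $W$, there is an ordered binary tree with leaves
$1,\dots,r$ from left to right in which leaf $i$ has depth at most $\log(W/w_i)+2$.
\end{lemma}

\section{Layouts: Definition and Properties}\label{sec:layouts}

We first discard the parts of an expression that are irrelevant for counting labels.

\begin{definition}[layout, depth, cost]
A \emph{layout} of a graph is a family of nonempty subsets of $V$, called \emph{clusters},
such that
\begin{itemize}
\item[(L1)] $V$ and all singletons are clusters, and any two clusters are disjoint or nested;
\item[(L2)] every cluster $Z$ with $|Z|\geq 2$ is the disjoint union of two clusters $X$ and $Y$;
\item[(L3)] every vertex lies in only finitely many clusters.
\end{itemize}
By (L1), the sets $X$ and $Y$ in (L2) are unique up to their order. They are the
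\emph{children} of $Z$, and $(X,Y)$ is a \emph{split}. We let $\depth(x)$ be the number of
non-singleton clusters containing $x$. The \emph{height} of the layout is the supremum of the
depths. The \emph{cost} of a split $(X,Y)$ is $t(X)+t(Y)$, and the cost of the layout is the
supremum of the costs of its splits.\defend
\end{definition}

The clusters thus form a binary tree with root $V$ whose leaves are the singletons.

\begin{definition}[labelled layout]
A layout is \emph{$N$-labelled} if for every split $(X,Y)$ there is a map
$\lambda\colon X\cup Y\to[N]$ such that
\begin{itemize}
\item[(E1)] two vertices with the same label are $(X\cup Y)$-twins, and they are also
$X$-twins if both lie in $X$, and $Y$-twins if both lie in $Y$;
\item[(E2)] if $x\in X$ and $y\in Y$ are adjacent, then $\lambda(x)\neq\lambda(y)$, and the
sets $\lambda^{-1}(\lambda(x))$ and $\lambda^{-1}(\lambda(y))$ are complete to each other.\defend
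\end{itemize}
\end{definition}

By (E1), every cluster $X$ of an $N$-labelled layout satisfies $t(X)\leq N$. The next lemma is
standard for finite graphs (compare \cite{Rao08,CHMPR15}). Appendix~\ref{app:layouts} gives a
proof that covers infinite expressions.

\begin{lemma}\label{lem:translate}
Let $G$ be a graph, $N\geq 1$, and $h\in\mathbb N\cup\{\infty\}$.
\begin{enumerate}
\item[(a)] If $G$ has an $N$-expression of height $h$, then it has an $N$-labelled layout of
height at most $h$.
\item[(b)] If $G$ has a layout of cost at most $N$ and height $h$, then it has an
$N$-expression of height $h$.
\end{enumerate}
\end{lemma}

\section{Upper Bounds via Weighted Balancing}\label{sec:upper}

Throughout this section, we fix $k\geq 2$ and let
\[
M=(k-1)\,2^{k-1},
\]
so that our target is $2M$ labels. For a weight function $w\colon V\to\mathbb R_{>0}$, we write
$w(X)$ for the total weight of $X$.

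\begin{theorem}[weighted balancing]\label{thm:weighted}
Let $G$ be a finite graph with $\cw(G)\leq k$, and let $w$ be a weight function. Then $G$ has
a layout of cost at most $2M$ in which every vertex $x$ satisfies
\[
\depth(x)\leq 8\log\frac{w(V)}{w(x)}+7 .
\]
\end{theorem}

For the proof, we fix a \emph{reference layout} of $G$. If $k\geq 3$, this is any $k$-labelled
layout, which exists by Lemma~\ref{lem:translate}(a). If $k=2$, it consists of the vertex sets
arising in a construction of $G$ as a cograph, all of which satisfy $t(X)=1$. In both cases,
all reference clusters satisfy $t(X)\leq k$. We call a reference cluster \emph{full} if
$t(X)=k$. Singletons are never full, and for $k=2$ no reference cluster is full.

\begin{definition}[branch, piece, group]\label{def:branch}
A \emph{branch} is a sequence $U_0\subset\dots\subset U_r$ of reference clusters in which
$U_0$ is a singleton and each $U_{i-1}$ is a child of $U_i$. Its \emph{pieces} are the
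reference clusters $P_0=U_0$ and $P_i=U_i\setminus U_{i-1}$ for $i\geq1$. A piece $P_i$ is
\emph{tame} if $i\geq 1$ and both $U_{i-1}$ and $U_i$ are full.

Cutting the sequence $P_0,\dots,P_r$ after every $P_i$ for which $U_i$ is not full divides it
into \emph{groups}. A group with last piece $P_j$ is \emph{closed} if $U_j$ is not full, and
\emph{open} otherwise.\defend
\end{definition}

The piece $P_0$ forms a closed group by itself, and only the last group can be open. In a
closed group, all pieces except the first and the last are tame. In an open group, all pieces
except the first are tame. A union $X$ of consecutive closed groups has the form $U_j$ or
$U_j\setminus U_i$, where neither $U_i$ nor $U_j$ is full. Hence Observation~\ref{obs:twins}
gives
\begin{equation}\label{eq:closed}
t(X)\leq (k-1)2^{k-1}=M .
\end{equation}

Between full clusters, the same observation only yields $k2^k$, which is too large. There,
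however, a new vertex has to share its label with older vertices, and this leaves it few
possible neighbourhoods. Appendix~\ref{app:upper} makes this precise and proves the following.

\begin{lemma}\label{lem:tame}
If the pieces $P_{i+1},\dots,P_l$ are tame, then $t(U_l\setminus U_i)\leq k^2$. Moreover,
$t(U_j\setminus U_i)+t(U_l\setminus U_j)\leq k^2+k$ whenever $i<j<l$.
\end{lemma}

With this, we can balance a single branch. In a binary tree whose leaves are pieces, we
identify each node with the union of the pieces below it.

\begin{lemma}\label{lem:branch}
The pieces of a branch $U_0\subset\dots\subset U_r$ can be arranged as the leaves of a binary
tree such that every split has cost at most $2M$ and every $P_i$ has depth at most
$\log(w(U_r)/w(P_i))+7$.
\end{lemma}
\begin{proof}
We build the tree from the root in four stages. The bounds on the costs follow from
Observation~\ref{obs:twins}, inequality~\eqref{eq:closed}, and Lemma~\ref{lem:tame}.
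\begin{enumerate}
\item If there is an open group, separate it from the union of the closed groups. That union
is a reference cluster which is not full, so the cost is at most $(k+k^2)+(k-1)$.
\item Arrange the closed groups, in their order, by Lemma~\ref{lem:GM}. Each split costs at
most $2M$.
\item In each closed group with at least two pieces, separate the last piece from the rest, at
cost at most $k+(k+k^2)$. Then, in each group that has tame pieces, separate the first piece
from the tame ones, at cost at most $k+k^2$.
\item Arrange the tame pieces of each group, in their order, by Lemma~\ref{lem:GM}. Each split
costs at most $k^2+k$.
\end{enumerate}
Stages 1, 3, and 4 create splits only if some reference cluster is full. In that case
$k\geq 3$, and so $k^2+2k\leq(k-1)2^k=2M$. Finally, if $P_i$ lies in a group of total weight
$g$, then its depth is at most
\[
1+\Big(\log\frac{w(U_r)}{g}+2\Big)+2+\Big(\log\frac{g}{w(P_i)}+2\Big)
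=\log\frac{w(U_r)}{w(P_i)}+7 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We use heavy paths, as in \cite{ST83}. By induction on the size of a reference cluster $Z$, we
arrange its vertices as the leaves of a binary tree in which all splits cost at most $2M$ and
each $x\in Z$ has depth at most $8\log(w(Z)/w(x))+7$. All costs are measured in $G$. The
theorem is the case $Z=V$.

The claim is trivial for singletons. Otherwise, descend from $Z$ to a singleton, always moving
to a child of largest weight. This gives a branch with $U_r=Z$ in which $w(P_i)\leq w(Z)/2$
for all $i\geq 1$. Take the tree of Lemma~\ref{lem:branch} and replace each piece by the tree
given by the induction hypothesis. The vertex of $P_0$ satisfies the depth bound by the lemma.
For $x\in P_i$ with $i\geq1$, the number $d=\log(w(Z)/w(P_i))$ is at least $1$, so $d+7\leq 8d$.
Thus the depth of $x$ is at most
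\[
8d+8\log\frac{w(P_i)}{w(x)}+7=8\log\frac{w(Z)}{w(x)}+7 .\qedhere
\]
\end{proof}

The depth bound does not involve the number of vertices, which allows us to pass to the limit.

\begin{theorem}\label{thm:upper}
Every countable graph $G$ with $\cwfin(G)\leq k$ satisfies $\cw(G)\leq(k-1)2^k$.
\end{theorem}
\begin{proof}
For finite $G$ this is clear, so let $V=\{v_1,v_2,\dots\}$ be infinite, and let
$w(v_i)=2^{-i}$. By Theorem~\ref{thm:weighted}, the subgraph $G_n$ induced by $v_1,\dots,v_n$
has a layout of cost at most $2M$ with $\depth(v_i)\leq 8i+7$ for all $i\leq n$. Name the two
children of each cluster $0$ and $1$. Then $v_i$ receives an address
$\alpha_n(v_i)\in\{0,1\}^*$ of length at most $8i+7$.

Each vertex has only finitely many possible addresses. By K\H{o}nig's lemma, there is hence a
map $\alpha\colon V\to\{0,1\}^*$ that agrees, on each finite subset of $V$, with some
$\alpha_n$. In particular, no address under $\alpha$ is a prefix of the address of another
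vertex. For $s\in\{0,1\}^*$, let $V_s$ be the set of vertices whose address starts with $s$.
The nonempty sets $V_s$ satisfy (L1) and (L3). If such a set has at least two elements and $s$
is the longest common prefix of their addresses, then it is the disjoint union of the nonempty
sets $V_{s0}$ and $V_{s1}$. So we have obtained a layout of $G$.

Suppose that one of its splits $(V_{s0},V_{s1})$ costs more than $2M$. This is witnessed by
finitely many vertices: representatives of $2M+1$ classes, at least one on each side, and for
any two representatives on the same side, a vertex outside that side adjacent to exactly one
of them. Some $\alpha_n$ agrees with $\alpha$ on all these vertices. Then the layout of $G_n$
has a split of cost more than $2M$, a contradiction. Lemma~\ref{lem:translate}(b) now gives
the claim.
\end{proof}

\section{Lower Bounds via Dense Orders}\label{sec:lower}

We now generalize Example~\ref{ex:threshold}. Fix $m\geq 1$ and let $M=m2^m$. For $m=k-1$,
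this is the number $M$ of the previous section. The finite graphs defined next are particular
letter graphs in the sense of Petkov\v{s}ek \cite{Pet02}.

\begin{definition}[typed order]
A \emph{type} is a pair $(\ell,S)$ with $\ell\in[m]$ and $S\subseteq[m]$, so there are $M$
types. For types $a=(\ell,S)$ and $b=(\ell',S')$, we write $a\to b$ if $\ell\in S'$. A
\emph{typed order} is a countable linear order in which each element carries a type. We view
it as a graph: a vertex of type $a$ is adjacent to a \emph{larger} vertex of type $b$ exactly
if $a\to b$. We let $Q_m$ be the order $\mathbb Q$, typed so that every type is dense.\defend
\end{definition}

\begin{observation}\label{obs:finite}
Every finite typed order has cliquewidth at most $m+1$. Hence $\cwfin(Q_m)\leq m+1$.
\end{observation}
\begin{proof}
Add the vertices in increasing order. Create a vertex of type $(\ell,S)$ with label $m+1$,
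apply $\eta_{i,m+1}$ for all $i\in S$, and then apply $\rho_{m+1\to\ell}$.
\end{proof}

The lower bound has three ingredients. Sets with few twin classes are close to unions of few
intervals. Merging two intervals away from the ends of the order requires $2M$ labels. Finally,
every expression for $Q_m$ contains such a merge.

\subsection{Sets with Few Twin Classes}

A \emph{window} of a typed order is a convex set containing vertices of all types. A set $X$
\emph{cuts} a window if the window meets both $X$ and $V\setminus X$. Two types $a,b$ are
\emph{partners} if exactly one of $a\to b$ and $b\to a$ holds.

The types $(i,\emptyset)$ and $(\ell,S)$ are partners whenever $i\in S$. In particular, all
types $(i,\emptyset)$ are partners of $(1,[m])$. Hence every type has a partner, and the graph
of the partner relation is connected.

\begin{lemma}\label{lem:windows}
In a typed order, a set $X$ with $t(X)\leq N$ cuts at most $2NM^2$ pairwise disjoint windows.
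\end{lemma}
\begin{proof}
Let $W$ be a window cut by $X$. Link two vertices of $W$ if their types are partners. Since
$W$ contains all types, the resulting graph on $W$ is connected. So there are $x\in W\cap X$
and $y\in W\setminus X$ whose types are partners.

Suppose that $X$ cuts more than $2NM^2$ disjoint windows. Then there are windows
$W_1<\dots<W_{2N+1}$ with such vertices $x_i,y_i\in W_i$, where all $x_i$ have the same type
$a$ and all $y_i$ have the same type $b$. For odd $i<j$, we have $x_i<y_{i+1}<x_j$. As $a$ and
$b$ are partners, $y_{i+1}$ is adjacent to exactly one of $x_i$ and $x_j$. Thus
$x_1,x_3,\dots,x_{2N+1}$ lie in $N+1$ different $X$-classes, a contradiction.
\end{proof}

\subsection{The Price of Merging Two Intervals}

\begin{definition}[anchors, thick sets]
A choice of \emph{anchors} in a typed order consists of two sets $A^-<A^+$, each containing
exactly one vertex of every type. We let $I$ be the set of vertices above all of $A^-$ and
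below all of $A^+$. A set $X$ is \emph{unanchored} if it is disjoint from $A^-\cup A^+$. It is
\emph{thick} if some convex subset of the order is contained in $X\cap I$ and contains two
disjoint windows.\defend
\end{definition}

\begin{lemma}\label{lem:merge}
Consider a typed order with anchors.
\begin{enumerate}
\item[(a)] If $X$ is unanchored, then vertices of $X\cap I$ with different types are not
$X$-twins. In particular, $t(X)\geq M$ if $X$ is also thick.
\item[(b)] If an $N$-labelled layout has a split $(X,Y)$ in which both $X$ and $Y$ are
unanchored and thick, then $N\geq 2M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take two vertices of $X\cap I$ with types $(\ell,S)\neq(\ell',S')$. If some $i$ belongs to
exactly one of $S$ and $S'$, then the vertex of type $(i,\emptyset)$ in $A^-$ is adjacent to
exactly one of them. Otherwise $\ell\neq\ell'$, and the vertex of type $(1,\{\ell\})$ in $A^+$
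is adjacent to exactly one of them.

(b) The convex sets witnessing thickness are disjoint, so one precedes the other. By symmetry,
we may assume that there are windows $W_1<W_2<W_3<W_4$ in $I$ with $W_1,W_2\subseteq X$ and
$W_3,W_4\subseteq Y$. For every type $a$, choose vertices $x_a\in W_1$ and $y_a\in W_4$ of
type $a$. We show that the labelling $\lambda$ of the split is injective on these $2M$ vertices.

Vertices of different types have different labels, by (E1) and part (a) applied to $X\cup Y$.
Suppose that $\lambda(x_a)=\lambda(y_a)$, and let $b$ be a partner of $a$.
\begin{itemize}
\item If $a\to b$, take $z\in W_3$ of type $b$. Then $z\in Y$ is adjacent to $x_a\in X$, and
hence to $y_a$ by (E2). Since $z<y_a$, this gives $b\to a$.
\item If $b\to a$, take $z\in W_2$ of type $b$. Then $z\in X$ is adjacent to $y_a\in Y$, and
hence to $x_a$ by (E2). Since $x_a<z$, this gives $a\to b$.
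\end{itemize}
Both cases contradict the choice of $b$.
\end{proof}

\subsection{Unavoidability of Such a Merge}

Large unanchored clusters exist because the anchors have finite depth.

\begin{observation}\label{obs:hanging}
In every layout of a typed order with anchors, the maximal unanchored clusters partition
$V\setminus(A^-\cup A^+)$, and there are at most $\sum_{v\in A^-\cup A^+}\depth(v)$ of them.
\end{observation}
\begin{proof}
The first claim follows from (L1) and (L3). The parent of a maximal unanchored cluster is a
non-singleton cluster containing an anchor, and such a cluster has at most one unanchored child.
\end{proof}

In $Q_m$, we fix any choice of anchors. Then $I$ is a nonempty open interval of $\mathbb Q$,
and every nonempty open interval is a window.

\begin{proposition}\label{prop:unavoidable}
Let $N\in\mathbb N$. Every layout of $Q_m$ whose clusters all satisfy $t(X)\leq N$ has a split
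in which both sides are unanchored and thick.
\end{proposition}
\begin{proof}
Let $K=2NM^2$. We first note that a cluster $X$ is thick if and only if $X\cap I$ is infinite.
Indeed, every window of $Q_m$ is infinite. Conversely, if $X\cap I$ is infinite, choose $K+1$
pairwise disjoint open subintervals of $I$ that meet $X$. By Lemma~\ref{lem:windows}, one of
them is contained in $X$, and so $X$ is thick.

By Observation~\ref{obs:hanging}, finitely many unanchored clusters cover $I$. One of them,
say $X_0$, is thick. Suppose the proposition fails. Then every unanchored thick cluster has
exactly one thick child, and its other child meets $I$ in a finite set. Following the thick
children yields clusters $X_0\supsetneq X_1\supsetneq X_2\supsetneq\cdots$ for which all sets
$(X_0\setminus X_j)\cap I$ are finite.

Choose $K+1$ pairwise disjoint nonempty open intervals contained in $X_0\cap I$, and one point
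in each. By (L3), some $X_j$ contains none of these points. However, $X_j$ contains all but
finitely many points of each interval. So it cuts $K+1$ disjoint windows, contradicting
Lemma~\ref{lem:windows}.
\end{proof}

We can now state our first main result.

\begin{theorem}\label{thm:gap}
For every $k\geq 2$, we have $\gap(k)=\cw(Q_{k-1})=(k-1)2^k$.
\end{theorem}
\begin{proof}
Let $m=k-1$. An $N$-expression for $Q_m$ yields an $N$-labelled layout by
Lemma~\ref{lem:translate}(a). Proposition~\ref{prop:unavoidable} and Lemma~\ref{lem:merge}(b)
then give $N\geq 2M$. Together with Observation~\ref{obs:finite} and Theorem~\ref{thm:upper},
we obtain $2M\leq\cw(Q_m)\leq\gap(k)\leq 2M$.
\end{proof}

Thus the gap takes the values $4,16,48,128$ for $k=2,3,4,5$. The graph of
Example~\ref{ex:threshold} is $Q_1$. In the remaining case $k=1$, the graphs are edgeless and
$\gap(1)=1$.

\begin{remark}
The gap is attained by graphs with a finite description. Order the nodes of the infinite
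binary tree so that each node lies between its left and its right subtree, and assign the
types according to depth modulo $M$. This order has no endpoints, and an entire subtree lies
between any two nodes. It is therefore isomorphic to $\mathbb Q$, with every type dense. So
$Q_m$ can be chosen to be definable in the binary tree in monadic second-order logic, and its
monadic theory is then decidable \cite{Rabin69}.
\end{remark}

\section{The Case of Finite Graphs}\label{sec:finite}

In a finite graph all depths are finite, and the argument of the previous section becomes
quantitative. For $N\geq k$, let $H_{k,N}(n)$ be the least $h$ such that every $n$-vertex graph
of cliquewidth at most $k$ has an $N$-expression of height at most $h$. Counting the leaves of
binary trees gives $\log n\leq H_{k,N}(n)\leq n-1$. For tree decompositions, the analogous
trade-off between width and height was studied by Bodlaender and Hagerup \cite{BH98}.

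\begin{theorem}\label{thm:height}
Fix $N\geq k\geq 2$, and let $M=(k-1)2^{k-1}$.
\begin{enumerate}
\item[(a)] If $N\geq 2M$, then $H_{k,N}(n)\leq 8\log n+7$.
\item[(b)] If $N<2M$, then $H_{k,N}(n)=\Omega(\sqrt n)$.
\item[(c)] If $N<M$, then $H_{k,N}(n)=\Omega(n)$.
\end{enumerate}
In particular, $\bal(k)=(k-1)2^k$.
\end{theorem}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:weighted} with unit weights and
Lemma~\ref{lem:translate}(b).

For the lower bounds, let $m=k-1$ and $n\geq 2M$. Let $F_{m,n}$ be the order $[n]$, typed
periodically so that any $M$ consecutive vertices form a window. Its cliquewidth is at most $k$
by Observation~\ref{obs:finite}. Take the first $M$ and the last $M$ vertices as anchors, so
that every unanchored set is contained in $I$. An $N$-expression of height $h$ yields an
$N$-labelled layout of height at most $h$. By Observation~\ref{obs:hanging}, at most $2Mh$
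unanchored clusters cover $I$.

Let $B=2M(2NM^2+1)$. We claim that an unanchored cluster $X$ that is not thick has at most $B$
vertices. Divide $[n]$ into intervals of length $2M$ and one shorter remainder. No interval of
length $2M$ is contained in $X$, so $X$ cuts each one that it meets. By
Lemma~\ref{lem:windows}, it meets at most $2NM^2$ of them, which proves the claim.

If $N<M$, then no unanchored cluster is thick, by Lemma~\ref{lem:merge}(a). Hence
\begin{equation}\label{eq:linear}
n\leq 2M+2MhB,
\end{equation}
which proves (c). If $N<2M$, then every unanchored cluster has at most one thick child, by
Lemma~\ref{lem:merge}(b). Start from any unanchored cluster. As long as the current cluster is
thick, discard a child that is not thick and continue with the other child. This stops after
at most $h$ steps, so the initial cluster has at most $(h+1)B$ vertices. Hence
$n\leq 2M+2Mh(h+1)B$, which proves (b).
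\end{proof}

The exponent in (b) cannot be improved in general, as the following result shows (see
Appendix~\ref{app:finite} for the proof).

\begin{proposition}\label{prop:sqrt}
Let $k\geq2$ and $M=(k-1)2^{k-1}$. If $N\geq M+2k^2+3k$, then $H_{k,N}(n)\leq 7\sqrt n$.
\end{proposition}

For $k\geq 6$, we have $M+2k^2+3k<2M$. The worst-case height then drops from $\Theta(\sqrt n)$
to $\Theta(\log n)$ when the number of labels goes from $2M-1$ to $2M$.

\begin{remark}
Our notion of height counts only unions. The expressions built in
Lemma~\ref{lem:translate}(b) use $O(N^2)$ unary operations per union. Counting all operations
would therefore change none of the asymptotic statements above.
\end{remark}

\section{Relationship to Other Width Notions}\label{sec:other}

Two related measures are defined directly through layouts. For $X\subseteq V$, let $\rk(X)$ be
the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $X$ and $V\setminus X$, that
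is, the supremum of the ranks of its finite submatrices. The \emph{rankwidth} of a graph is the
least $k$ such that it has a layout whose clusters satisfy $\rk(X)\leq k$. For finite graphs,
this is the measure of Oum and Seymour \cite{OS06}. For countable graphs, it is the
\emph{discrete} rankwidth of Courcelle \cite{Cou17}. Replacing $\rk$ by $t$ gives a measure
studied for finite graphs by Rao \cite{Rao08}, which we call \emph{modulewidth}.

In the next theorem, the upper bounds for rankwidth are due to Courcelle \cite{Cou17} and to
Courcelle and Kant\'e \cite{CK07}. The proof is given in Appendix~\ref{app:other}, and
Table~\ref{tab:gaps} compares the resulting gaps.

\begin{theorem}\label{thm:other}
Let $k\geq 1$. For rankwidth let $f(k)=2k$, and for modulewidth let $f(k)=k2^k$. The following
holds for both measures.
\begin{enumerate}
\item[(a)] The largest width of a countable graph whose finite induced subgraphs have width at
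most $k$ is $f(k)$.
\item[(b)] Every $n$-vertex graph of width at most $k$ has a layout of width at most $f(k)$
and height $O(\log n)$. There are such graphs for which every layout of width less than $f(k)$
has height $\Omega(n)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lcl}
width measure & exact compactness gap & reference\\\hline
treewidth & $k$ & \cite{Thomas88}\\
(discrete) rankwidth & $2k$ & \cite{Cou17} and Theorem~\ref{thm:other}\\
modulewidth & $k2^k$ & Theorem~\ref{thm:other}\\
cliquewidth ($k\geq 2$) & $(k-1)2^k$ & Theorem~\ref{thm:gap}\\\hline
\end{tabular}
\caption{The largest width of a countable graph whose finite induced subgraphs have width at
most $k$.}
\label{tab:gaps}
\end{table}

\section{Conclusion}

We have shown that passing to countable graphs and balancing finite expressions both raise the
required number of labels from $k$ to exactly $(k-1)2^k$ in the worst case. The worst case
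already occurs for graphs whose finite induced subgraphs can be assembled with $k$ labels by
adding one vertex at a time.

Some finer questions remain. With $M=(k-1)2^{k-1}$, our bounds place the number of labels at
which sublinear height becomes possible between $M$ and $M+2k^2+3k$, but do not determine it.
We have also treated only undirected graphs. It would be interesting to find the exact gaps for
directed graphs and for width notions of relational structures of higher arity, such as
Blumensath's partitionwidth \cite{Blu06}.

\appendix

\section{Proof for Section~\ref{sec:layouts}}\label{app:layouts}

\begin{proof}[Proof of Lemma~\ref{lem:translate}]
(a) For each position of the expression, consider the set of vertices at or below it. We take
the nonempty ones among these sets as clusters. Conditions (L1) and (L3) are immediate. Let
$Z$ be a cluster with $|Z|\geq 2$. The positions defining $Z$ all lie on the finite path from
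any one vertex of $Z$ to the root, so there is a lowest such position $p$. It is an occurrence
of $\oplus$ whose two arguments have nonempty vertex sets $X$ and $Y$. This gives (L2).
Different clusters yield different positions, so the layout has height at most $h$.

Let $\lambda$ assign to each vertex of $Z$ its label at $p$. Vertices with the same label at
$p$ have the same label at all positions above $p$. An edge with exactly one end in $X$, or
with exactly one end in $Y$, can only be created by an occurrence of some $\eta_{i,j}$ above
$p$. The same occurrence also joins the pairs obtained by replacing any end in $Z$ by a vertex
with the same value of $\lambda$. Since $i\neq j$, this gives both (E1) and (E2).

(b) From the root downward, we define for each cluster $Z$ an injective map $\nu_Z$ from the
$Z$-classes to $[N]$. The only $V$-class receives the label $1$. Suppose that $\nu_Z$ is
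defined and that $(X,Y)$ is the split of $Z$. There are at most $N$ classes of $X$ and $Y$
together. Each is contained in a $Z$-class, and each $Z$-class contains at least one of them.
In each $Z$-class, choose one of them to inherit the label of that $Z$-class. Give the others
pairwise distinct labels outside the range of $\nu_Z$. This defines $\nu_X$ and $\nu_Y$, and
their ranges are disjoint.

For a vertex $x$, let $e_{\{x\}}$ be the constant $\nu_{\{x\}}(\{x\})$. For a cluster $Z$ with
split $(X,Y)$, obtain $e_Z$ from $e_X\oplus e_Y$ by applying
\begin{itemize}
\item first $\eta_{\nu_X(C),\nu_Y(D)}$, for every $X$-class $C$ and every $Y$-class $D$ with an
edge between them, and
\item then, for every class of $X$ or $Y$ that did not inherit its label, the relabelling that
turns its label into that of the $Z$-class containing it.
\end{itemize}
These equations define a possibly infinite term $e_V$ of height $h$. By (L3), each vertex
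occurs in it exactly once.

Among the relabellings introduced at $Z$, no target is also a source. Induction along the
finite path from $\{x\}$ to $Z$ therefore shows that each $x\in Z$ leaves $e_Z$ with the
$\nu_Z$-label of its $Z$-class. Consequently, the joins introduced at $Z$ create edges only
between $X$ and $Y$. An $X$-class and a $Y$-class with an edge between them are complete to
each other in $G$. So these joins create exactly the edges of $G$ between $X$ and $Y$. Any two
distinct vertices are on opposite sides of exactly one split, and hence $e_V$ defines $G$.
\end{proof}

\section{Proof for Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Tame pieces exist only if $k\geq 3$, so the reference layout is $k$-labelled. For $i<p\leq l$,
let $\lambda_p$ be the labelling of the split $(U_{p-1},P_p)$. By (E1), its at most $k$ label
classes refine the $k$ classes of the full cluster $U_p$. Hence the two partitions coincide.
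For the same reason, the intersections of the label classes with the full cluster $U_{p-1}$
are exactly the $k$ classes of $U_{p-1}$. We can therefore number the $U_p$-classes as
$C_p^1,\dots,C_p^k$, for $i\leq p\leq l$, in such a way that
\[
C_{p-1}^c=C_p^c\cap U_{p-1}\qquad\text{for all }c\in[k]\text{ and }i<p\leq l .
\]
Define
\[
D_p(c)=\{\,d\in[k]\setminus\{c\}\mid C_p^c\text{ is complete to }C_p^d\,\}.
\]
The classes grow with $p$, so $D_{i+1}(c)\supseteq\dots\supseteq D_l(c)$. This is a chain of
subsets of a set with $k-1$ elements, and thus takes at most $k$ values.

Let $y\in P_p\cap C_p^c$. By (E2), every neighbour of $y$ in $U_{p-1}$ lies in some
$C_{p-1}^d$ with $d\in D_p(c)$. Conversely, all vertices of these classes are neighbours of
$y$, by the definition of $D_p(c)$. Now let $i\leq i'<p\leq l'\leq l$. The neighbours of $y$ in
$U_{i'}$ form the set $\bigcup_{d\in D_p(c)}C_{i'}^d$. Its neighbours outside $U_{l'}$ are
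determined by $c$, because $y\in C_{l'}^c$. So the pair $(c,D_p(c))$ determines the class of
$y$ in $U_{l'}\setminus U_{i'}$, and
\[
t(U_{l'}\setminus U_{i'})\leq\sum_{c\in[k]}\big|\{D_p(c)\mid i'<p\leq l'\}\big| .
\]
Taking $i'=i$ and $l'=l$ gives the bound $k^2$. If a chain is cut into two consecutive parts,
then at most one value occurs in both parts. Each $c$ therefore contributes at most $k+1$ to
the bound for $t(U_j\setminus U_i)+t(U_l\setminus U_j)$, which gives $k^2+k$.
\end{proof}

\section{Proof for Section~\ref{sec:finite}}\label{app:finite}

\begin{proof}[Proof of Proposition~\ref{prop:sqrt}]
We use the reference layout and the terminology of Section~\ref{sec:upper}. We first show that
every union $X$ of consecutive pieces of a branch satisfies $t(X)\leq M+2k^2+2k$. If $X$ lies
within one group, then $t(X)\leq k^2+2k$. Otherwise, $X$ is the union of three possibly empty
parts:
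\begin{itemize}
\item a proper final segment of a closed group, which consists of tame pieces and one further
piece;
\item some consecutive closed groups;
\item a proper initial segment of a closed group or an initial segment of the open group,
which consists of one piece followed by tame pieces.
\end{itemize}
These parts have at most $k^2+k$, $M$, and $k^2+k$ classes, respectively, so the bound follows
from Observation~\ref{obs:twins}.

By induction on $n=|Z|$, we now arrange the vertices of each reference cluster $Z$ in a binary
tree of height at most $7\sqrt n$ whose splits cost at most $M+2k^2+3k$. This is trivial for
$n=1$. For $n\geq2$, descend from $Z$ through children of largest size. The resulting branch
has at most $n$ pieces, each with at most $n/2$ vertices. Let $q=\lceil\sqrt n\,\rceil$, and
divide the pieces into at most $q$ chunks of at most $q$ consecutive pieces each. Assemble each
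chunk by adding its pieces one at a time, in order. Then assemble $Z$ by adding the chunks one
at a time, in order, starting with the chunk containing $P_0$.

In each resulting split, one side is a piece or some $U_i$, and so has at most $k$ classes. The
other side is a union of consecutive pieces. Thus the cost is as claimed. Every piece has depth
at most $2(q-1)\leq 2\sqrt n$. After inserting the trees for the pieces, the height is at most
$2\sqrt n+7\sqrt{n/2}\leq 7\sqrt n$. We conclude by taking $Z=V$ and applying
Lemma~\ref{lem:translate}(b).
\end{proof}

\section{Proof for Section~\ref{sec:other}}\label{app:other}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
\emph{Upper bounds.} For $X\subseteq Y$, we have $\rk(Y\setminus X)\leq\rk(Y)+\rk(X)$, as can
be seen by separating the columns indexed by $V\setminus Y$ from those indexed by $X$. The
corresponding inequality for $t$ is in Observation~\ref{obs:twins}.

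Given a finite weighted graph, take a layout of width at most $k$ as the reference layout.
Repeat the proof of Theorem~\ref{thm:weighted}, but arrange the pieces of each branch directly
by Lemma~\ref{lem:GM}. Every new cluster is a reference cluster or the difference of two nested
reference clusters, so the new layout has width at most $f(k)$. The depth bound of
Theorem~\ref{thm:weighted} still holds. With unit weights, this gives the upper bound in (b).
A violation of $\rk(X)\leq f(k)$ or of $t(X)\leq f(k)$ is witnessed by finitely many vertices.
The limit argument in the proof of Theorem~\ref{thm:upper} therefore gives the upper bound
in~(a).

\emph{Lower bounds.} We use typed orders with $m=k$. In a finite typed order, the nonempty
initial segments and the singletons form a layout. Within an initial segment $X$, vertices
whose types have the same first component are $X$-twins. Hence $\rk(X)\leq t(X)\leq k$, and
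finite typed orders have width at most $k$ for both measures.

Now let $X$ be an unanchored thick set. By Lemma~\ref{lem:merge}(a), we have $t(X)\geq k2^k$.
To bound $\rk(X)$, take one row from $X\cap I$ for each type. As columns, take the vertices of
types $(i,\emptyset)$ in $A^-$ and those of types $(1,\{i\})$ in $A^+$, for $i\in[k]$. The row
of type $(\ell,S)$ consists of the characteristic vector of $S$ followed by the $\ell$-th unit
vector. These rows span $\mathrm{GF}(2)^{2k}$, so $\rk(X)\geq 2k$. For both measures, a layout
of width less than $f(k)$ thus has no unanchored thick cluster.

Since $t(X)\leq 2^{\rk(X)}$, all clusters of such a layout satisfy $t(X)\leq N$ for $N=4^k$. By
Proposition~\ref{prop:unavoidable}, the graph $Q_k$ has no such layout, which proves (a). The
derivation of \eqref{eq:linear} used only that all clusters satisfy $t(X)\leq N$ and that no
unanchored cluster is thick. It therefore shows that every such layout of $F_{k,n}$ has height
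$\Omega(n)$, which proves (b).
\end{proof}

\end{document}
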